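\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[authoryear,round]{natbib}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Attention Capture without Iterative Ironing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the reduction principle of Koh and Sanguanmoo: any
distribution of stopping times that information can induce is also induced by
revealing the state at a random time, with continuation beliefs that are
deterministic, increasing, and maximal. We work with the joint probability of
each state and of not having stopped. One deviation by the decision maker
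yields full revelation, and one chord replaces the original infinite ironing
procedure. The same approach gives short proofs of their characterization of
the convex-order frontier and extreme points, and shows that hazard rates on
the frontier decrease after the first period.
\end{abstract}

\section{Introduction}

A platform keeps a user's attention by promising information she does not yet
have. What that promise is worth depends on her beliefs, and the platform moves
those beliefs even when it stays silent. Which patterns of attention can it
produce, and how should beliefs move while the user waits?

\citet{KS}, henceforth KS, answer with a \emph{reduction principle} (their
Theorem~1). It is enough for a designer to reveal the state at a random time.
Until then, the decision maker (DM) can be made to value information more and
more, with beliefs that move as fast as Bayes' rule permits.

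Our contribution is (i) a simpler, self-contained proof of this principle, for
any finite decision problem and an unbounded horizon; and (ii) short proofs, by
the same method, of the characterization of feasible stopping times which KS
build on it (their Theorem~2).

\subsection{Outline of contribution}

\paragraph{One deviation and one chord.}
The proof in KS has two steps. The first modifies the information structure
twice and checks obedience each time. The second picks an undominated belief
path and irons it date by date. This produces an infinite sequence of paths.
Each is defined by cases through a factorization of a likelihood ratio, their
feasibility is proved by induction, and a diagonal sequence is taken at the end.

We use the vectors $x_t(\theta)=\Pr(\theta,\ \tau>t)$ in place of beliefs. The
first step becomes a single inequality. For the second, we take the value of
information at $x_t$ and subtract a multiple of $\Pr(\tau>t)$. Along an
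undominated path the resulting sequence has no valley, since a chord across the
valley would be an improvement. The sequence also tends to zero, so it cannot
pass from zero to a negative value. For the right multiple, this says that the
path is increasing. The recursion, its cases, the likelihood ratios, and the
diagonal argument all disappear.

\paragraph{The frontier and extreme points.}
In these coordinates, delaying information means mixing $x_t$ with $x_{t-1}$.
This reduces the perturbation behind the convex-order frontier to one formula.
The absence of valleys then gives a property not stated in KS: on the frontier,
the hazard rate of stopping decreases after the first period.

\subsection{Related literature}

\paragraph{Attention capture.}
Theorems~\ref{thm:reduction} and~\ref{thm:frontier} are due to KS, and theirs
is the only earlier proof of the whole reduction principle that we know. We keep
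several of their ideas: selecting an undominated path by compactness,
interpolating along straight lines, and mixing the tail of a path with a most
uncertain belief. The perturbations in Appendix~\ref{app:frontier} are also
versions of theirs. The main new ingredient is the valley argument, which
locates one finite interval on which to interpolate.

\citet{KSZ} extend the pooling of continuation histories to continuous time,
and write obedience using a homogeneous extension of the value function, as we
do. \citet{SSS} study engagement with two states and discounting. Both papers
focus on designer-optimal policies.

\paragraph{Obedience and ironing.}
Our first step is a revelation-principle argument in the tradition of
\citet{Forges} and \citet{Myerson86}. Stating obedience in terms of joint
probabilities is standard; see \citet{BM} and, for dynamic problems,
\citet{OL}. Replacing part of a curve by a chord in probability coordinates is
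familiar from \citet{Myerson81}.

\paragraph{Outline.}
Section~\ref{sec:model} sets out the model. Section~\ref{sec:structure} states
the reduction principle, and Section~\ref{sec:frontier} treats the frontier and
extreme points. Section~\ref{sec:summary} concludes. The appendices contain
complete proofs, which invoke no result of KS.

\section{Model}\label{sec:model}

Dates are $t=0,1,2,\ldots$. There are finite sets $\Theta$ of states and $A$ of
actions, and a prior $\mu_0\in\Delta(\Theta)$ with full support.

\paragraph{Decision maker's preferences.}
Taking action $a$ at date $t$ in state $\theta$ pays $u(a,\theta)-ct$, where
$c>0$. Let $r(a,\theta):=\max_b u(b,\theta)-u(a,\theta)\ge0$ be the regret from
$a$. For $z\in\mathbb{R}^\Theta_+$, put
\[
|z|:=\sum_\theta z(\theta),\qquad
\phi(z):=\min_{a\in A}\sum_\theta r(a,\theta)z(\theta).
\]
At a belief $\mu$, the number $\phi(\mu)$ is the value of learning the state.
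The function $\phi$ is continuous, concave, nondecreasing, and homogeneous of
degree one. It vanishes at each degenerate belief $\delta_\theta$. Let $\phi^*$
be its maximum on $\Delta(\Theta)$ and $\Phi^*$ the set of maximizers, which KS
call the \emph{basin of uncertainty}.

\paragraph{Dynamic information structures.}
A structure $I\in\mathcal{I}$ is the law of a martingale $(\mu_t)_t$ of
posterior beliefs about $\theta$, starting at $\mu_0$. The DM observes this
process and chooses an almost surely finite stopping time $\tau$ and an action
$a_\tau$ to maximize her expected payoff. She continues when indifferent.

\paragraph{Feasible distributions.}
For $\mathcal{I}'\subseteq\mathcal{I}$, let $\mathcal{D}(\mathcal{I}')$ be the
set of laws of $\tau$ induced by structures in $\mathcal{I}'$. Members of
$\mathcal{D}(\mathcal{I})$ are \emph{feasible}. For $\tau\sim d$, write
\[
S_t:=\Pr(\tau>t),\qquad R_t:=\Ex[(\tau-t)^+]=\sum_{k\ge t}S_k .
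\]
Nothing is learned at date $0$, so either $\tau=0$ surely or $\tau\ge1$ surely.
The first case is induced by giving no information and has no continuation
beliefs to restrict. We regard it as trivially implemented, and take $S_0=1$
from now on.

\section{The structure of dynamic information}\label{sec:structure}

We recall the class of structures introduced by KS. The conditions below apply
at dates which the DM passes with positive probability. At any later date one
may put $\mu^C_t\in\Phi^*$.

\begin{definition}[Full revelation with deterministic continuation beliefs]
\label{def:full}
A structure has this form if there is a path $\mu^C=(\mu^C_t)_t$ such that the
DM's belief follows $\mu^C$ until it jumps to some $\delta_\theta$, and she
continues on the path and stops at the jump. If her stopping time has law $d$,
we say that $\mu^C$ \emph{supports} $d$.
\end{definition}

\begin{definition}[Increasing belief paths]
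The path $\mu^C$ is \emph{increasing} if $\phi(\mu^C_t)$ is nondecreasing in $t$.
\end{definition}

\begin{definition}[Maximal belief paths]\label{def:maximal}
Bayes' rule imposes the boundary constraints
$S_{t+1}\mu^C_{t+1}(\theta)\le S_t\mu^C_t(\theta)$, one for each $\theta$. The
path $\mu^C$ is \emph{maximal} if at least one of them binds whenever
$\mu^C_{t+1}\notin\Phi^*$.\footnote{When $\mu^C_t$ has full support, this reads
$S_{t+1}/S_t=\min_\theta\mu^C_t(\theta)/\mu^C_{t+1}(\theta)$. The definition in
KS prints $\max$, but their proof uses $\min$, and their Online Appendix uses
maximality in the form given here. If a state has been ruled out, its ratio is
$0/0$ and its constraint binds. Example~\ref{ex:maximal} shows that the theorem
would be false if such states were ignored.}
\end{definition}

Write $\mathcal{I}^*$ for the structures in Definition~\ref{def:full} whose path
is increasing and maximal.

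\begin{theorem}[Reduction principle]\label{thm:reduction}
$\mathcal{D}(\mathcal{I})=\mathcal{D}(\mathcal{I}^*)$.
\end{theorem}

Call a path supporting $d$ \emph{undominated} if no other such path makes
$\phi(\mu^C_t)$ weakly higher at every date with $S_t>0$, and strictly higher at
one. Like KS, we prove that undominated paths exist and that all of them are
increasing and maximal.

\paragraph{Proof sketch of Theorem~\ref{thm:reduction}.}
Under any structure, the vectors $x_t(\theta)=\Pr(\theta,\ \tau>t)$ decrease
from $\mu_0$ to $0$. The DM could stop waiting at $t$ and take a fixed action,
so $\phi(x_t)\ge cR_t$. Conversely, any decreasing sequence with the right
masses which satisfies these inequalities describes an obedient way to reveal
the state.

Take an undominated sequence and suppose that
$\phi(\mu^C_{t+1})<\phi(\mu^C_t)=:\ell$. The quantity $\phi(x_k)-\ell S_k$ is
zero at $k=t$, negative at $k=t+1$, and tends to zero. So it has a valley. A
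chord across the valley is still decreasing in every coordinate, and by
concavity it raises $\phi$. This is a contradiction. Finally, if no boundary
constraint binds at some date, the whole tail of the path can be moved slightly
toward the basin. Appendix~\ref{app:reduction} gives the details.

\section{Convex-order frontier and extreme points}\label{sec:frontier}

Let $\mathcal{D}_s$ be the set of feasible distributions with mean $s$. Write
$d'\succeq_{cx}d$ if every convex function has weakly greater expectation under
$d'$ than under $d$. The \emph{frontier} consists of the members of
$\mathcal{D}_s$ which no other member strictly exceeds in this order. Along a
path supporting $d$, the DM is \emph{indifferent} at a date $t$ with $S_t>0$ if
$\phi(\mu^C_t)=c\,\Ex[\tau-t\mid\tau>t]$.

\begin{definition}[Indifferent, increasing, and maximal distributions]
A feasible $d$ belongs to $\mathcal{D}^{IIM}$ if every path supporting it is
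increasing and maximal, and some such path leaves the DM indifferent at all
$t\ge1$ with $S_t>0$.
\end{definition}

\begin{definition}[Block structure]
Let $\mu^C$ support $d$. The pair $(d,\mu^C)$ is a \emph{block structure} if the
support of $d$ consists of the dates $t\ge1$ at which the DM is indifferent
together with, when the support is finite, its last two points (or its only
point).
\end{definition}

\begin{theorem}\label{thm:frontier}
Let $1\le s\le\phi(\mu_0)/c$ and $d\in\mathcal{D}_s$.
\begin{itemize}
\item[(i)] \textbf{Convex order.} There is
$d^*\in\mathcal{D}^{IIM}\cap\mathcal{D}_s$ such that
$d^*\succeq_{cx}d\succeq_{cx}d^{DET}$, where $d^{DET}$ is the distribution on
$\{\lfloor s\rfloor,\lceil s\rceil\}$ with mean $s$. The first relation is
strict if $d\notin\mathcal{D}^{IIM}$.
\item[(ii)] \textbf{Extreme points.} Suppose $\mu_0\in\Phi^*$ or
$|\Theta|=|A|=2$, and let $\mu^C$ be an undominated path supporting $d$. Then
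$d$ is an extreme point of $\mathcal{D}_s$ if and only if $(d,\mu^C)$ is a block
structure.
\end{itemize}
\end{theorem}

\paragraph{Discussion of Theorem~\ref{thm:frontier}.}
The word ``undominated'' is absent from the statement of part~(ii) in KS. Their
proof measures indifference against $\phi^*$, and we show that this is the same
as using an undominated path. Some such qualification is needed; see
Example~\ref{ex:block}.

Our valley argument also restricts the shape of distributions on the frontier.

\begin{corollary}[Decreasing hazard rates]\label{cor:hazard}
If $d$ is on the frontier, then $h_t:=\Pr(\tau=t+1\mid\tau>t)$ is nonincreasing
over the dates $t\ge1$ with $S_t>0$.
\end{corollary}

A designer with a strictly convex value of attention and a finite optimal payoff
chooses a distribution on the frontier. After the first period, then, the longer
the DM has waited, the less likely she is to be told the state next.

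\section{Summary}\label{sec:summary}

In terms of state-by-state survival probabilities, Bayes' rule says that a
sequence of vectors decreases, and obedience bounds a concave function of each
vector from below. The reduction principle follows from two ways of improving
such a sequence: drawing a chord, and moving the tail toward the basin. The same
description yields the frontier and the extreme points. We have not revisited
the results of KS on commitment, suspense, or persuasion.

\appendix
\begin{center}
\large\textbf{Appendix}
\end{center}

\paragraph{Outline of Appendix.}
The whole proof of Theorem~\ref{thm:reduction} is in
Appendix~\ref{app:reduction}. Appendix~\ref{app:frontier} proves
Theorem~\ref{thm:frontier} and Corollary~\ref{cor:hazard}.
Appendix~\ref{app:examples} contains two examples about the definitions, on
which no proof depends.

\section{Proof of reduction principle}\label{app:reduction}

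\subsection{Preliminaries}

A \emph{survival path} is a sequence $x=(x_t)_t$ in $\mathbb{R}^\Theta_+$ with
$\mu_0=x_0\ge x_1\ge\cdots$ coordinatewise. Given $d$, let $X(d)$ be the set of
survival paths such that, for all $t$, $|x_t|=S_t$ and
\begin{equation}\tag{Obedience}\label{eq:ob}
\phi(x_t)\ge cR_t .
\end{equation}
When $S_t>0$ we write $\mu^C_t:=x_t/S_t$, so that $\phi(x_t)=S_t\phi(\mu^C_t)$.
Step~A identifies $X(d)$ with the belief paths supporting $d$. Step~B finds one
which is increasing and maximal.

\subsection{Step A: one deviation}

\begin{lemma}\label{lem:feasible}
If $d$ is feasible, then $X(d)\ne\emptyset$. The belief paths supporting $d$ are
exactly the paths $(x_t/S_t)_t$ with $x\in X(d)$.
\end{lemma}

\begin{proof}
Let a structure induce $\tau\sim d$. Then $\Ex[\tau]<\infty$, since $u$ is
bounded and the DM could stop at once. Put $x_t(\theta):=\Pr(\theta,\ \tau>t)$,
a survival path with $|x_t|=S_t$. On the event $\{\tau>t\}$ the DM could instead
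stop at $t$ and take a fixed action $a$. This is not profitable, so
\[
cR_t\le\Ex\big[(u(a_\tau,\theta)-u(a,\theta))\mathbf{1}\{\tau>t\}\big]
\le\sum_\theta r(a,\theta)x_t(\theta).
\]
Minimizing over $a$ gives $x\in X(d)$. If the structure is as in
Definition~\ref{def:full}, its continuation belief is $x_t/S_t$ by Bayes' rule.

Conversely, let $x\in X(d)$. As $x_t$ decreases from $\mu_0$ to $0$, setting
$\Pr(\theta,\ \sigma=t):=x_{t-1}(\theta)-x_t(\theta)$ for $t\ge1$ defines a joint
law with marginals $\mu_0$ and $d$. Reveal $\theta$ at date $\sigma$, and nothing
earlier. On $\{\sigma>t\}$ the DM's belief is $x_t/S_t$. It is nondegenerate
because $\phi(x_t)\ge cR_t>0$, so her belief tells her whether $\sigma$ has
arrived. Waiting for $\sigma$ rather than stopping at $t$ gains
$(\phi(x_t)-cR_t)/S_t\ge0$, so she continues. At $\sigma$ she stops, since she
knows the state and $c>0$.
\end{proof}

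\subsection{Step B: one chord}

A survival path $y$ \emph{dominates} $x\in X(d)$ if $|y_t|=S_t$ and
$\phi(y_t)\ge\phi(x_t)$ for all $t$, with at least one strict inequality. Such a
$y$ automatically lies in $X(d)$. Thus we never need to recheck \eqref{eq:ob},
and ``undominated'' has the same meaning as in Section~\ref{sec:structure}.

\begin{lemma}[No valleys]\label{lem:valley}
Let $x\in X(d)$ be undominated, let $\ell\in\mathbb{R}$, and put
$g(z):=\phi(z)-\ell|z|$. There are no dates $i<k<j$ with
$g(x_k)<\min\{g(x_i),g(x_j)\}$.
\end{lemma}

\begin{proof}
Otherwise, take $i$ and $j$ to be the nearest dates on either side of $k$ at
which $g$ exceeds $g(x_k)$. For $i<t<j$, replace $x_t$ by the point $y_t$ with
$|y_t|=S_t$ on the segment from $x_i$ to $x_j$. Every coordinate is nonincreasing
along this segment, so the result is a survival path. Since $g$ is concave,
\[
g(y_t)\ge\min\{g(x_i),g(x_j)\}>g(x_k)\ge g(x_t)\qquad(i<t<j).
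\]
As $|y_t|=|x_t|$, this says $\phi(y_t)>\phi(x_t)$. So $x$ is dominated, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $d$ be feasible. The set $X(d)$ is nonempty by Lemma~\ref{lem:feasible}, and
closed in the compact product $\prod_t[0,1]^\Theta$. So the continuous function
$\sum_t2^{-t}\phi(x_t)$ has a maximizer on it, and a maximizer is undominated.
Let $x$ be any undominated member of $X(d)$, and fix $t$ with $S_{t+1}>0$.

\emph{The path is increasing.} Take $\ell=\phi(\mu^C_t)$ in
Lemma~\ref{lem:valley}. Then $g(x_t)=0$, and $g(x_j)\to0$ because $x_j\to0$. If
$g(x_{t+1})<0$, the dates $t<t+1<j$ would form a valley for large $j$. Hence
$g(x_{t+1})\ge0$, that is, $\phi(\mu^C_{t+1})\ge\phi(\mu^C_t)$.

\emph{The path is maximal.} Suppose that $\mu^C_{t+1}\notin\Phi^*$ and
$x_{t+1}(\theta)<x_t(\theta)$ for every $\theta$. Pick $\mu^*\in\Phi^*$, and for
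all $k>t$ replace $x_k$ by $y_k:=(1-\epsilon)x_k+\epsilon S_k\mu^*$. These
vectors are nonincreasing in $k$ and have mass $S_k$, and $y_{t+1}\le x_t$ for
small $\epsilon>0$. By concavity,
\[
\phi(y_k)\ge(1-\epsilon)\phi(x_k)+\epsilon S_k\phi^*\ge\phi(x_k),
\]
and the last inequality is strict at $k=t+1$. So $x$ is dominated, a
contradiction.

Lemma~\ref{lem:feasible} now gives $d\in\mathcal{D}(\mathcal{I}^*)$. The reverse
inclusion holds because $\mathcal{I}^*\subseteq\mathcal{I}$.
\end{proof}

The same proof covers payoffs $u(a,\theta)-c(t)$ for any strictly increasing
$c(\cdot)$: replace $cR_t$ by $\Ex[(c(\tau)-c(t))\mathbf{1}\{\tau>t\}]$ in
\eqref{eq:ob} and in Step~A. Step~B does not involve the cost.

\section{Proofs for the frontier and extreme points}\label{app:frontier}

Throughout, $m:=\phi^*/c\ge s\ge1$.

\subsection{Proof of Theorem~\ref{thm:frontier}~(i)}

\paragraph{Step 1: Choose $d^*$.}
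For a survival path $x$, write $R_t(x):=\sum_{k\ge t}|x_k|$. Let $K$ be the set
of survival paths with
\[
R_0(x)=s,\qquad
\Ex_{\tau\sim d}[(\tau-t)^+]\le R_t(x)\le\phi(x_t)/c\quad\text{for all }t.
\]
It contains $X(d)$, so it is nonempty. On $K$ we have
$R_t(x)\le m|x_t|=m(R_t(x)-R_{t+1}(x))$, and hence
$|x_t|\le R_t(x)\le s(1-1/m)^t$. By dominated convergence, $K$ is closed in
$\prod_t[0,1]^\Theta$ and $\sum_tR_t(x)$ is continuous on $K$. Take a maximizer
$x^*$ of this sum, and let $d^*$ have survival function $|x^*_t|$. Then
$x^*\in X(d^*)$, so $d^*\in\mathcal{D}_s$ by Lemma~\ref{lem:feasible}. Every
member of $X(d^*)$ is also a maximizer.

A convex function on $\{0,1,\ldots\}$ is an affine function plus a sum of the
functions $k\mapsto(k-t)^+$, $t\ge1$, weighted by its nonnegative second
differences. Hence $d^*\succeq_{cx}d$. The numbers $R_t$ determine a
distribution, so the relation is strict unless $d=d^*$.

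\paragraph{Step 2: Every $x\in X(d^*)$ has $\phi(x_t)=cR_t(x)$ for all $t\ge1$.}
Suppose that \eqref{eq:ob} is slack at some $t\ge1$. Then $x_t\ne0$. If
$x_{t+1}=x_t$, it is slack at $t+1$ as well. Since $x_k\to0$, we may therefore
assume $p:=x_t-x_{t+1}\ne0$. Define
\[
y_k:=\begin{cases}
x_k & k<t,\\
x_t-\epsilon|x_t|\,p/|p| & k=t,\\
(1-\epsilon)x_k+\epsilon x_{k-1} & k>t.
\end{cases}
\]
This is a survival path for small $\epsilon>0$, because
$y_t-y_{t+1}=(1-\epsilon-\epsilon|x_t|/|p|)\,p$. For $k>t$,
\[
R_k(y)=(1-\epsilon)R_k(x)+\epsilon R_{k-1}(x)=R_k(x)+\epsilon|x_{k-1}|,
\]
so $\phi(y_k)\ge cR_k(y)$ by concavity. The mass $\epsilon|x_t|$ added after date
$t$ equals the mass removed at $t$, so $R_k(y)=R_k(x)$ for $k\le t$. Thus
\eqref{eq:ob} is unchanged before $t$, and it holds at $t$ for small $\epsilon$
because it was slack. So $y\in K$ and $\sum_kR_k(y)>\sum_kR_k(x)$, a
contradiction.

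\paragraph{Step 3: Conclude.}
By Step~2, all members of $X(d^*)$ have the same values $\phi(x_t)$. So all are
undominated, and the proof of Theorem~\ref{thm:reduction} shows that all are
increasing and maximal. Hence $d^*\in\mathcal{D}^{IIM}$. Finally, if $f$ is
convex and $\bar f$ is its piecewise linear interpolation, Jensen's inequality
gives $\Ex_d[f]\ge\bar f(s)=\Ex_{d^{DET}}[f]$. \qed

\subsection{Proof of Theorem~\ref{thm:frontier}~(ii)}

\paragraph{Step 1: Eliminate the belief path.}
Take any distribution on $\{1,2,\ldots\}$ with mean $s$. A survival path with
$|x_t|=S_t$ satisfies
\begin{equation}\label{eq:bound}
\phi(x_t)\le\min\{\phi(\mu_0),\ \phi^*S_t\}.
\end{equation}
One such path attains this bound at all dates. If $\mu_0\in\Phi^*$, take
$x_t=S_t\mu_0$. In the binary case, label the states $0$ and $1$. Since
$\phi^*>0$, we have $\phi(z)=\min\{\alpha z(0),\beta z(1)\}$ with
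$\alpha,\beta>0$, and the basin is the belief $\mu^*$ with
$\alpha\mu^*(0)=\beta\mu^*(1)=\phi^*$. Choose the labels so that
$\mu_0(0)\le\mu^*(0)$, and take
\[
x_t(0)=\min\{\mu_0(0),\ S_t\mu^*(0)\},\qquad
x_t(1)=\max\{S_t-\mu_0(0),\ S_t\mu^*(1)\}.
\]
This is a survival path of mass $S_t$, and
$\beta x_t(1)\ge\phi^*S_t\ge\alpha x_t(0)=\min\{\phi(\mu_0),\phi^*S_t\}$.

Now $cR_t\le cs\le\phi(\mu_0)$, and the first inequality is strict for $t\ge1$.
By Lemma~\ref{lem:feasible}, the distribution is therefore feasible if and only
if
\begin{equation}\label{eq:linear}
R_t\le mS_t\quad\text{for all }t.
\end{equation}
An undominated path must attain \eqref{eq:bound} at all dates. Along it, the DM
is indifferent at a date $t\ge1$ with $S_t>0$ exactly when \eqref{eq:linear}
binds. Such a date is in the support, since otherwise
$R_t<R_{t-1}\le mS_{t-1}=mS_t$. So $(d,\mu^C)$ is a block structure if and only
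if \eqref{eq:linear} binds at every support point followed by at least two others.

\paragraph{Step 2: Extreme points are block structures.}
Suppose that $i<j$ are consecutive support points with $S_j>0$ and $R_i<mS_i$.
Let $e$ be the law of $\tau$ given $\tau>j$. Choose $\lambda\in(0,1)$ so that
$\lambda\delta_i+(1-\lambda)e$ has mean $j$. For small $\epsilon>0$, both of
\[
d\pm\epsilon\big(\delta_j-\lambda\delta_i-(1-\lambda)e\big)
\]
are distributions with mean $s$, and both satisfy \eqref{eq:linear}. Indeed, for
$t<i$ neither side changes; for $i\le t<j$ the constraint was slack; and for
$t\ge j$ both sides are multiplied by the same factor. So $d$ is not extreme.

\paragraph{Step 3: Block structures are extreme points.}
Let $(d,\mu^C)$ be a block structure with support $t_1<t_2<\cdots$, put $t_0=0$,
and suppose $d=(d'+d'')/2$ with $d',d''\in\mathcal{D}_s$. Then $d'$ is carried by
the support of $d$, and \eqref{eq:linear} binds for $d'$ wherever it binds for
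$d$. So $d$ and $d'$ both satisfy
\[
(S_0,R_0)=(1,s),\qquad
R_{t_n}=R_{t_{n-1}}-(t_n-t_{n-1})S_{t_{n-1}},\qquad S_{t_n}=R_{t_n}/m
\]
at every support point $t_n$ followed by at least two others. They therefore
agree except possibly at the last two points of a finite support. Total mass and
the mean determine the remaining probabilities, so $d'=d$. \qed

\subsection{Proof of Corollary~\ref{cor:hazard}}

If $d$ is on the frontier, then $d=d^*$ in the proof of
Theorem~\ref{thm:frontier}~(i). So any $x\in X(d)$ is undominated and has
$\phi(x_t)=cR_t$ for $t\ge1$. With $g$ as in Lemma~\ref{lem:valley},
\[
g(x_t)-g(x_{t+1})=S_t(c-\ell h_t)\qquad(t\ge1,\ S_t>0).
\]
If $h_t<h_{t+1}$, choose $\ell$ with $\ell h_t<c<\ell h_{t+1}$. The dates
$t<t+1<t+2$ then form a valley, a contradiction. \qed

\section{Two examples on the definitions}\label{app:examples}

\begin{example}[Maximality must count states that have been ruled out]
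\label{ex:maximal}
Take three states, and three actions with regret vectors $(2,1,0)$, $(0,3,9)$,
and $(3,0,9)$. Let
\[
\mu_0=(\tfrac14,\tfrac12,\tfrac14),\qquad c=\tfrac14,\qquad
d=\tfrac12\delta_1+\tfrac14\delta_6+\tfrac14\delta_8,\qquad
\nu=(\tfrac12,\tfrac12,0).
\]
We have $\phi(\mu_0)=1=cR_0$, $\phi(\nu)=\frac32$, and $R_t\le6S_t$ for $t\ge1$.
So setting $x_t=S_t\nu$ for $t\ge1$ shows that $d$ is feasible. Any $x\in X(d)$
satisfies
\[
\tfrac34=cR_1\le2x_1(1)+x_1(2)=x_1(1)+\tfrac12-x_1(3)\le\tfrac34,
\]
which forces $\mu^C_1=\nu$. Among beliefs which rule out state $3$, $\nu$ is the
unique maximizer of $\phi$, so an increasing path stays at $\nu$. But
$\nu\notin\Phi^*$, since $\phi(\frac45,0,\frac15)=\frac85$. Between dates $5$ and
$6$ the survival probability halves, and the only boundary constraint that binds
is that of state $3$.
\end{example}

\begin{example}[Block structures with dominated paths need not be extreme]
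\label{ex:block}
Take two states and two actions with $\phi(z)=\min\{z(0),z(1)\}$. Let
$\mu_0=(0.2,0.8)$, $c=1/11$, and $d=0.7\,\delta_1+0.1\,\delta_2+0.2\,\delta_6$.
The survival path with $x_1=(0.2,0.1)$ and $x_2=\cdots=x_5=(0.1,0.1)$ lies in
$X(d)$, and is even increasing and maximal. The DM is indifferent at date $1$ and
no other, so this is a block structure. Yet $R_1=1.1<1.65=mS_1$, so $d$ is not
extreme, by Step~2 of the proof of Theorem~\ref{thm:frontier}~(ii).
\end{example}

\end{document}
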